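\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Sharp Lower Bounds for Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
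\maketitle

\begin{abstract}
We determine the exact size of the smallest layered Algebraic Branching Program (ABP) for the power sum $\sum_{i=1}^n x_i^d$. If the characteristic does not divide $d$ and the edge labels have degree at most $\Delta$, then $\lceil n/2\rceil\lfloor (d-1)/\Delta\rfloor+2$ vertices are necessary, and this many suffice whenever $z^d+1$ splits over the field. This sharpens the $\Omega(n^2/\Delta)$ bound of Chatterjee, Kumar, She and Volk for $d=n$. An exact bound was previously known only for homogeneous ABPs.

For unlayered ABPs over the same fields, we prove a lower bound of $n(d-\Delta)/(4\Delta)$. With affine labels this is half of the natural upper bound. A quadratic bound for unlayered ABPs computing $\sum_i x_i^n$ follows from recent work of Sheshadri and of Kumar and Volk on determinantal complexity, in characteristic zero and for affine labels. Our bound removes both restrictions, and improves the constant obtained by Kumar and Volk by a factor of $e$. Instead of counting the solutions of a polynomial system, the proof compares two estimates for the degree of a single determinant.

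For ABPs with several outputs, this method can be exact. Over every field, the smallest unlayered ABP computing all the elementary symmetric polynomials in $n$ variables has precisely $n(n+1)/2+1$ vertices.
\end{abstract}

\section{Introduction}

A lower bound for an explicit polynomial can be strong in two senses. It can be large, as is needed to separate complexity classes. It can also be tight, so that it identifies the best way to compute the polynomial.

The power sum $\sum_{i=1}^n x_i^d$ is the standard test case for bounds of the second kind. Baur and Strassen \cite{Str73,BS83} determined its circuit complexity, $\Theta(n\log d)$, up to a constant factor. Chatterjee, Kumar, She and Volk \cite{CKSV22} did the same for layered algebraic branching programs, proving a bound of $\Omega(n^2)$ when $d=n$. They asked whether a nearly quadratic bound holds for programs that are not layered.

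In this paper we replace their layered bound by an exact formula. We also answer their question, up to a factor of about two, over every field that their theorem covers.

\subsection{Algebraic Branching Programs}

\begin{definition}[Algebraic Branching Programs]
An \emph{unlayered ABP} over a field $\F$ is a directed acyclic graph whose edges are labeled by polynomials in $\F[x_1,\dots,x_n]$. It has a start vertex $s$ with no incoming edges and an end vertex $t$ with no outgoing edges. The other vertices are called \emph{internal}. It computes the sum, over all paths from $s$ to $t$, of the product of the labels on the path. Its \emph{size} is its number of vertices.
\end{definition}

\paragraph*{Layered vs.\ Unlayered.}
An ABP is \emph{layered} if its vertices can be partitioned into sets $V_0=\{s\},V_1,\dots,V_\ell=\{t\}$ so that each edge goes from some $V_j$ to $V_{j+1}$. We put no bound on $\ell$, and we assume no homogeneity. In particular, a program may compute terms of very high degree and cancel them later.

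\paragraph*{Edge labels.}
As in \cite{CKSV22}, we allow the labels to be arbitrary polynomials of degree at most $\Delta$, where $\Delta\ge1$ is an integer. The usual model, with affine labels, is the case $\Delta=1$.

\subsection{Lower bounds for algebraic branching programs}

Our first result gives the layered complexity of the power sum exactly.

\begin{restatable}{theorem}{mainLayered}\label{thm:layered}
Let $n\geq 1$ and $d\ge2$, and let $\F$ be a field with $\Char(\F)\nmid d$. Every layered ABP over $\F$ with edge labels of degree at most $\Delta$ that computes $\sum_{i=1}^n x_i^d$ has size at least
\[
\ceil{\frac n2}\floor{\frac{d-1}{\Delta}}+2 .
\]
If $z^d+1$ splits into linear factors over $\F$, then some such ABP has exactly this size.
\end{restatable}

Thus extra layers, inhomogeneous labels and cancellations do not save even one vertex. Without the layering assumption we prove the following.

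\begin{restatable}{theorem}{mainUnlayered}\label{thm:unlayered}
Let $n\geq 1$ and $d>\Delta$, and let $\F$ be a field with $\Char(\F)\nmid d$. Every unlayered ABP over $\F$ with edge labels of degree at most $\Delta$ that computes $\sum_{i=1}^n x_i^d$ has size at least
\[
\max\left\{\frac{n(d-\Delta)}{4\Delta},\ \ceil{\frac n2}\right\}+2 .
\]
Consequently, the smallest such ABP has size $\Theta(nd/\Delta)$.
\end{restatable}

For affine labels and even $n$, over an algebraically closed field, the optimal number of internal vertices therefore lies between $n(d-1)/4$ and $n(d-1)/2$. Both theorems are special cases of bounds that hold for all polynomials (\autoref{thm:layered general} and \autoref{thm:unlayered general}).

\subsection{Lower bounds for several outputs}

An ABP \emph{with $n$ outputs} has designated vertices $t_1,\dots,t_n$ in place of $t$, and these may have outgoing edges. Its $i$-th output is the sum of the weights of the paths from $s$ to $t_i$. For such programs we obtain exact bounds with no layering assumption.

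\begin{restatable}{theorem}{mainMulti}\label{thm:multi}
Let $\F$ be any field. Let $g_1,\dots,g_n\in\F[x_1,\dots,x_n]$ have degrees $d_1,\dots,d_n\ge1$, and suppose that their top-degree homogeneous components have no common nonzero root over $\overline{\F}$. Every unlayered ABP with edge labels of degree at most $\Delta$ and outputs $g_1,\dots,g_n$ has size at least
\[
1+\frac{d_1+\dots+d_n}{\Delta}.
\]
In particular, with affine labels, the smallest ABP for $x_1^d,\dots,x_n^d$ has size $nd+1$, and the smallest ABP for the $n$ elementary symmetric polynomials has size $n(n+1)/2+1$.
\end{restatable}

This is a counterpart of Strassen's degree bound \cite{Str73}, which gives $\sum_i\log_2 d_i$ for circuits.

\subsection{Previous work}

\paragraph*{Layered ABPs.}
Kumar \cite{K19} showed that a \emph{homogeneous} ABP for the power sum needs $\lceil n/2\rceil$ vertices in each of its $d-1$ internal layers. His argument bounds the dimension of the singular locus, and it was refined for other polynomials in \cite{GGIL22}. The main theorem of \cite{CKSV22} removes the homogeneity assumption and gives $\Omega(n^2/\Delta)$ for $d=n$. The constant in that proof is $0.001$, whereas by \autoref{thm:layered} the true constant for $\Delta=o(n)$ is $1/2$.

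\paragraph*{Unlayered ABPs.}
For $d=n$, the bound in \cite{CKSV22} is $\Omega(n\log n/(\log\log n+\log\Delta))$ edges.\footnote{A quadratic bound for unlayered ABPs was announced in \cite{Eng20}. To our recollection that preprint was withdrawn, and we do not use it.} In 2026, Sheshadri \cite{She26} proved that the determinantal complexity of $\sum_i x_i^n$ over $\mathbb{C}$ is $\Omega(n^2)$, even allowing limits. Kumar and Volk \cite{KV26} gave a short proof for exact representations, using the multihomogeneous B\'ezout theorem. Their estimate gives $(1/(4e)-o(1))n^2$, and the same bound follows for unlayered ABPs with affine labels in characteristic zero.

We expect that their counting argument could be adapted to other fields and to larger $\Delta$. \autoref{thm:unlayered} covers these cases by a different argument, and raises the constant to $1/4$. On the other hand, it does not apply to determinantal complexity or to limits of ABPs.

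\paragraph*{Harder polynomials.}
Far larger bounds are now known for other polynomials. OpenAI \cite{OAI26} proved an $\Omega(m^3)$ bound for ABPs computing the $m\times m$ permanent over $\mathbb{C}$. In November 2026, preprints from Anthropic \cite{Cla26} and OpenAI separated $\mathsf{VP}$ from $\mathsf{VNP}$, with bounds of up to $n^{\Omega(\log n/(\log\log n)^2)}$ for general circuits; we follow the account in \cite{Raz26}.

We do not improve those bounds. No bound of that kind is possible for the power sum, which has ABPs of size $O(nd)$. Our improvement over the state of the art concerns the polynomial and the models studied in \cite{CKSV22}, where what remains to be found is the exact complexity.

\subsection{Proof Overview}

\paragraph*{Layered ABPs.}
The proof in \cite{CKSV22} cuts the program at one layer at a time. Each cut shortens the program and adds error terms, and Kumar's argument is applied at the end. We use the same two ingredients, but make all the cuts at once. Let $k=\lfloor(d-1)/\Delta\rfloor$, and cut at every layer in one residue class modulo $k$. The pieces between the cuts have degree less than $d$, so the singular locus argument shows that the cut itself has at least $n/2$ vertices. The $k$ residue classes are disjoint, and this gives the exact bound.

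\paragraph*{Unlayered ABPs.}
A general acyclic graph need not have any small cut of this kind, so we argue differently. The idea is easiest to see for \autoref{thm:multi}. Suppose that the outputs vanish at the origin, and write them as $B(\vx)\,\vx$ for an $n\times n$ polynomial matrix $B$. A classical lemma of Wiebe \cite{Wie69} says that $\det B$ is not in the ideal of the outputs, although every $x_j\det B$ is. This forces $\deg\det B\ge\sum_i(d_i-1)$. On the other hand, an ABP with $N+1$ vertices provides a choice of $B$ with $\deg\det B\le\Delta N-n$.

For a single output $f$, we consider the polynomials computed from $s$ to each vertex and from each vertex to $t$. They play the role of the kernel vectors in \cite{She26,KV26}. The derivatives of $f$ are quadratic in these polynomials. Hence $n$ suitable linear combinations of them grow at infinity at least like $|\vx|^{(d-\Delta)/2}$, and we apply the determinant argument to these combinations.

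The top-degree components of the combinations may have common roots, so we need a bound on $\deg\det B$ that uses only the growth. This is \autoref{lem:high degree}. It is a form of the Euler--Jacobi vanishing theorem for proper maps, versions of which are known in residue theory \cite{BY99}. We give a short proof using Frobenius powers, in the style of tight closure \cite{HH90}. Characteristic zero is handled by reduction modulo a prime.

\section{Notations and Preliminaries}

We write $\vx$ for the column vector of variables, $\zero$ for the origin, and $\partial_i$ for $\partial/\partial x_i$. For vertices $u,v$ of an ABP, $[u,v]$ is the sum of the weights of the paths from $u$ to $v$, with $[u,u]=1$. Parallel edges are merged by adding their labels. An ABP over $\F$ is also an ABP over $\overline{\F}$, so in all lower bound proofs we take $\F$ to be algebraically closed.

\subsection{Zeros at infinity}

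\begin{definition}
Polynomials $g_1,\dots,g_r$ have \emph{no zero at infinity in degrees $d_1,\dots,d_r$} if $\deg g_i\le d_i$ for all $i$, and the degree-$d_i$ homogeneous components $\bar g_i$ of the $g_i$ have no common nonzero root.
\end{definition}

\begin{lemma}\label{lem:division}
Suppose $g_1,\dots,g_r$ have no zero at infinity in degrees $d_1,\dots,d_r$. There is a number $D_0\ge0$ such that every polynomial $h$ of degree greater than $D_0$ can be written as
\[
h=h_0+\sum_{i=1}^r h_ig_i,\qquad \deg h_0<\deg h,\qquad \deg h_i\le\deg h-d_i\quad(1\le i\le r).
\]
In particular, the $g_i$ have finitely many common zeros.
\end{lemma}

\begin{proof}
By the Nullstellensatz, the ideal $(\bar g_1,\dots,\bar g_r)$ contains all forms of degree greater than some $D_0$. Write the top component of $h$ as $\sum_i h_i\bar g_i$ with homogeneous $h_i$, and put $h_0=h-\sum_ih_ig_i$. By induction on the degree, $\F[\vx]/(g_1,\dots,g_r)$ is spanned by monomials of degree at most $D_0$. It is therefore finite dimensional.
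\end{proof}

\begin{definition}
Let $f\in\F[x_1,\dots,x_n]$ have degree $d\ge2$ and top component $f_d$. We denote by $\kappa(f)$ the codimension in $\F^n$ of the set of common zeros of $\partial_1f_d,\dots,\partial_nf_d$.
\end{definition}

If $\Char(\F)\nmid d$, then $\kappa(\sum_i x_i^d)=n$. In general, the zero set above is a cone of dimension $n-\kappa(f)$, so a general linear subspace $L$ of dimension $\kappa(f)$ meets it only at the origin. The restrictions of $\partial_1f,\dots,\partial_nf$ to such a subspace have no zero at infinity in degrees $d-1,\dots,d-1$. We call $L$ a \emph{good subspace} for $f$. For the power sum, $L=\F^n$.

\subsection{A decomposition lemma}

Let $C$ be a set of internal vertices of an ABP. A \emph{$C$-segment} is a path with at least one edge that does not meet $C$, except possibly at its endpoints. For $a\in C\cup\{s\}$ and $b\in C\cup\{t\}$, let $N_{a,b}$ be the sum of the weights of the $C$-segments from $a$ to $b$.

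\begin{lemma}\label{lem:decomposition}
If an unlayered ABP computes $f$, then for every set $C$ of internal vertices and every $i$,
\[
\partial_if=\sum_{a\in C\cup\{s\}}\ \sum_{b\in C\cup\{t\}}[s,a]\cdot\partial_iN_{a,b}\cdot[b,t].
\]
\end{lemma}

\begin{proof}
Each path from $s$ to $t$ splits uniquely, at its vertices in $C$, into $C$-segments. Apply the product rule to this factorization of its weight, and group the terms by the endpoints $a,b$ of the differentiated segment. Since the graph is acyclic, any path from $s$ to $a$, any $C$-segment from $a$ to $b$, and any path from $b$ to $t$ concatenate to a path. Each such triple contributes exactly one term.
\end{proof}

\section{An exact bound for Layered Algebraic Branching Programs}

This section proves \autoref{thm:layered}, which we recall.

\mainLayered*

\subsection{A lower bound for a single cut}

The following lemma does not require the graph to be layered.

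\begin{lemma}\label{lem:cut}
Let $f$ have degree $d\ge2$, and let it be computed by an unlayered ABP with edge labels of degree at most $\Delta$. Let $k\ge1$ satisfy $k\Delta\le d-1$. If $C$ is a set of internal vertices such that every $C$-segment has at most $k$ edges, then $|C|\ge\kappa(f)/2$.
\end{lemma}

\begin{proof}
Each $N_{a,b}$ has degree at most $k\Delta\le d-1$. Hence so does
\[
g=\sum_{a,b}[s,a](\zero)\cdot N_{a,b}\cdot[b,t](\zero).
\]
Let $L$ be a good subspace for $f$. Let $Z\subseteq L$ be defined by the $2|C|$ equations
\[
[s,v](\vx)=[s,v](\zero),\qquad [v,t](\vx)=[v,t](\zero)\qquad(v\in C).
\]
The set $Z$ contains the origin, so Krull's height theorem gives $\dim Z\ge\kappa(f)-2|C|$.

By \autoref{lem:decomposition}, all the polynomials $\partial_if-\partial_ig$ vanish on $Z$. Since $\deg\partial_ig\le d-2$, their restrictions to $L$ have no zero at infinity in degrees $d-1,\dots,d-1$. By \autoref{lem:division}, $Z$ is finite. Therefore $\kappa(f)-2|C|\le0$.
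\end{proof}

\subsection{A lower bound for the whole program}

\begin{theorem}\label{thm:layered general}
Let $f$ be a polynomial of degree $d\ge2$ over any field. Every layered ABP for $f$ with edge labels of degree at most $\Delta$ has at least $\lceil\kappa(f)/2\rceil\lfloor(d-1)/\Delta\rfloor$ internal vertices.
\end{theorem}

\begin{proof}
Let $k=\lfloor(d-1)/\Delta\rfloor$. We may assume that $k\ge1$. Let $V_0,\dots,V_\ell$ be the layers. For $0\le r<k$, let $C_r$ be the union of the layers $V_j$ with $0<j<\ell$ and $j\equiv r\pmod k$.

On a path with $k+1$ edges, the $k$ vertices other than the endpoints lie in $k$ consecutive internal layers. One of them is therefore in $C_r$. So every $C_r$-segment has at most $k$ edges, and \autoref{lem:cut} gives $|C_r|\ge\lceil\kappa(f)/2\rceil$. The sets $C_0,\dots,C_{k-1}$ are disjoint, which proves the bound.
\end{proof}

\begin{proof}[Proof of \autoref{thm:layered}]
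The lower bound is \autoref{thm:layered general} with $\kappa(f)=n$.

For the upper bound, suppose that $z^d+1=\prod_{j=1}^d(z-\zeta_j)$ over $\F$. Then $x^d+y^d=\prod_j(x-\zeta_jy)$. Pairing up the variables writes the power sum as a sum of $\lceil n/2\rceil$ products of $d$ linear forms. Group the factors of each product into $\lceil d/\Delta\rceil$ polynomials of degree at most $\Delta$, and use these as the labels of a path from $s$ to $t$. Each path has $\lceil d/\Delta\rceil-1=\lfloor(d-1)/\Delta\rfloor$ internal vertices. The paths have equal length, so together they form a layered ABP of the stated size.
\end{proof}

\section{Unlayered Algebraic Branching Programs}\label{sec:unlayered}

We now turn to \autoref{thm:unlayered}. It will follow from this more general statement.

\begin{theorem}\label{thm:unlayered general}
Let $f$ be a polynomial of degree $d>\Delta$ over any field. Every unlayered ABP for $f$ with edge labels of degree at most $\Delta$ has at least $\kappa(f)(d-\Delta)/(4\Delta)$ internal vertices.
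\end{theorem}

\subsection{A determinant of low degree}

We first isolate the property of ABPs that the proof uses.

\begin{definition}
A vector $\vw\in\F[\vx]^N$ is a \emph{triangular system of size $N$ and degree $\Delta$} if $\vw=\vb+H\vw$ for some vector $\vb$ and some strictly lower triangular matrix $H$, whose entries are all polynomials of degree at most $\Delta$.
\end{definition}

Consider an ABP with edge labels of degree at most $\Delta$. The polynomials $[s,v]$ for $v\ne s$, listed in topological order, form a triangular system of degree $\Delta$. So do the polynomials $[v,t]$ for $v\neq t$, listed in the reverse order. The same holds if $v$ ranges only over internal vertices. Concatenating two triangular systems, or restricting one to a linear subspace, gives a triangular system again.

\begin{lemma}\label{lem:low degree}
Let $\vw\in\F[x_1,\dots,x_n]^N$ be a triangular system of degree $\Delta$. Let $\Lambda\in\F^{n\times N}$ and $\vW=\Lambda(\vw-\vw(\zero))$. Then $\vW=B\vx$ for an $n\times n$ polynomial matrix $B$ whose determinant is either zero or of degree at most $\Delta N-n$.
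\end{lemma}

\begin{proof}
The vector
\[
(I-H)(\vw-\vw(\zero))=\vb-(I-H)\vw(\zero)
\]
vanishes at the origin, as the left side shows. Its entries have degree at most $\Delta$, as the right side shows. It therefore equals $V\vx$ for an $N\times n$ matrix $V$ with entries of degree at most $\Delta-1$.

Since $\det(I-H)=1$, the matrix $B=\Lambda(I-H)^{-1}V$ has polynomial entries, and $\vW=B\vx$. The Schur complement formula gives
\[
\det B=\det\begin{pmatrix}I-H&V\\-\Lambda&0\end{pmatrix}.
\]
Every nonzero term in the expansion of this determinant uses $n$ entries of $\Lambda$, $n$ entries of $V$, and $N-n$ entries of $I-H$. Its degree is at most $n(\Delta-1)+(N-n)\Delta=\Delta N-n$.
\end{proof}

\subsection{A lower bound on the degree of the determinant}

We need the following classical lemma (see also \cite[Section 2.3]{BH98}), and we recall its proof.

\begin{lemma}[\cite{Wie69}]\label{lem:wiebe}
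Suppose that $W_1,\dots,W_n\in\F[x_1,\dots,x_n]$ have finitely many common zeros, and that $\vW=B\vx$ for a polynomial matrix $B$. Then $x_j\det B\in(W_1,\dots,W_n)$ for every $j$, but $\det B\notin(W_1,\dots,W_n)$.
\end{lemma}

\begin{proof}
The first assertion follows from $\operatorname{adj}(B)\vW=(\det B)\vx$.

For the second, let $S$ be the local ring at the origin. Both $\vx$ and $\vW$ are regular sequences in $S$, so their Koszul complexes resolve $S/(\vx)$ and $S/(\vW)$. The exterior powers of $B^{T}$ lift the surjection $S/(\vW)\to S/(\vx)$ to these complexes. The induced map
\[
S/(\vx)\cong\Ext^n_S(S/(\vx),S)\longrightarrow\Ext^n_S(S/(\vW),S)\cong S/(\vW)
\]
thus sends $1$ to $\det B$. Its kernel is the image of $\Ext_S^{n-1}((\vx)/(\vW),S)$. This module is zero, because $(\vx)/(\vW)$ has finite length and $S$ has depth $n$. So $\det B$ is nonzero in $S/(\vW)$.
\end{proof}

Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a tuple of positive reals. For a polynomial $a(y_1,\dots,y_n)$, we write $\deg_\gamma a$ for its degree when $y_i$ has weight $\gamma_i$. The next definition is an algebraic way of saying that $\max_i|W_i|^{1/\gamma_i}$ grows at least as fast as $|\vx|$.

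\begin{definition}
A tuple $\vW\in\F[x_1,\dots,x_n]^n$ has \emph{growth $\gamma$} if there is a finite set $E\subseteq\F[\vx]$ such that every $h\in\F[\vx]$ can be written as
\[
h=\sum_{e\in E}e\cdot a_e(\vW),\qquad\text{where }\deg_\gamma a_e\le\deg h\text{ for all }e\in E.
\]
\end{definition}

\begin{lemma}\label{lem:high degree}
Let $\F$ have characteristic $p>0$. Suppose that $\vW$ has growth $\gamma$, and that $\vW=B\vx$ for a polynomial matrix $B$. Then $\det B\ne0$, and
\[
\deg\det B\ge\gamma_1+\dots+\gamma_n-n.
\]
\end{lemma}

\begin{proof}
Let $R=\F[\vx]$ and $A=\F[W_1,\dots,W_n]$. The set $E$ generates $R$ as an $A$-module. Hence the $W_i$ are algebraically independent and have finitely many common zeros. We view $A$ as a polynomial ring in the $W_i$, so that $\deg_\gamma$ is defined on $A$.

The ring $R$ is Cohen--Macaulay and is a finite extension of the regular ring $A$, so it is flat over $A$ \cite[Theorem 23.1]{Mat86}. Being finitely generated, it is a projective $A$-module. Thus there are $u_1,\dots,u_r\in R$ and $A$-linear maps $\tau_1,\dots,\tau_r\colon R\to A$ such that
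\begin{equation}\label{eq:dual basis}
h=\sum_{j=1}^r\tau_j(h)\,u_j\qquad\text{for all }h\in R.
\end{equation}
Let $K$ be an upper bound on $\deg_\gamma\tau_j(e)$ over all $j$ and all $e\in E$. Applying $\tau_j$ to the expression in the definition of growth gives
\begin{equation}\label{eq:tau degree}
\deg_\gamma\tau_j(h)\le\deg h+K\qquad\text{for all }h\in R.
\end{equation}

Now let $q$ be a power of $p$. Let $J$ be the ideal of $A$ generated by $W_1^q,\dots,W_n^q$. In characteristic $p$ we have
\[
W_i^q=\sum_{j=1}^n\bigl(B_{ij}^q\,x_j^{q-1}\bigr)\,x_j,
\]
and the matrix $(B_{ij}^qx_j^{q-1})_{i,j}$ has determinant
\[
h_q=(\det B)^q\,(x_1\cdots x_n)^{q-1}.
\]
By \autoref{lem:wiebe}, applied to $W_1^q,\dots,W_n^q$, we have $h_q\notin JR$ and $x_jh_q\in JR$ for all $j$. In particular $\det B\ne0$. Since each $W_i$ lies in the ideal $(\vx)$, we also have $W_ih_q\in JR$ for all $i$.

By \eqref{eq:dual basis}, there is an index $j$ for which $a=\tau_j(h_q)$ is not in $J$. On the other hand $\tau_j(JR)\subseteq J$, so $W_ia=\tau_j(W_ih_q)\in J$ for every $i$. Since $J$ is a monomial ideal, $a$ contains a monomial in $W_1,\dots,W_n$ that lies outside $J$, but whose product with each $W_i$ lies in $J$. The only such monomial is $(W_1\cdots W_n)^{q-1}$. Together with \eqref{eq:tau degree}, this gives
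\[
(q-1)\sum_{i=1}^n\gamma_i\ \le\ \deg_\gamma a\ \le\ q\deg\det B+n(q-1)+K.
\]
The constant $K$ does not depend on $q$. Dividing by $q$ and letting $q$ tend to infinity proves the lemma.
\end{proof}

Comparing \autoref{lem:low degree} with \autoref{lem:high degree} gives the inequality on which the rest of the paper is based.

\begin{corollary}\label{cor:key}
Let $\F$ have positive characteristic, and let $\vw\in\F[x_1,\dots,x_n]^N$ be a triangular system of degree $\Delta$. If $\Lambda(\vw-\vw(\zero))$ has growth $\gamma$ for some $\Lambda\in\F^{n\times N}$, then
\[
\gamma_1+\dots+\gamma_n\le\Delta N.
\]
\end{corollary}

A standard specialization argument lets us apply this corollary over any field.

\begin{lemma}\label{lem:specialize}
Suppose $g_1,\dots,g_r\in\F[\vx]$ have no zero at infinity in degrees $d_1,\dots,d_r$. Let $\mathcal{P}\subseteq\F[\vx]$ be a finite set containing them. Then there are a subring $\mathcal{O}\subseteq\F$ with $\mathcal{P}\subseteq\mathcal{O}[\vx]$, and a homomorphism from $\mathcal{O}$ to an algebraically closed field of positive characteristic, under which the images of the $g_i$ have no zero at infinity in the same degrees.
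\end{lemma}

\begin{proof}
By the Nullstellensatz, there are identities $x_j^M=\sum_iu_{ij}\bar g_i$ for all $j$ and some $M$. Let $\mathcal{O}$ be the ring generated by the coefficients of the $u_{ij}$ and of the members of $\mathcal{P}$. The quotient of $\mathcal{O}$ by a maximal ideal is a field that is finitely generated as a ring, so it is finite. Map $\mathcal{O}$ to the algebraic closure of this field. The identities still hold there, so the images of the $\bar g_i$ have no common nonzero root.
\end{proof}

Such a homomorphism preserves all polynomial identities among the members of $\mathcal{P}$, and it does not increase any degree.

\subsection{A lower bound for a single output}

\begin{proof}[Proof of \autoref{thm:unlayered general}]
Let $\kappa=\kappa(f)$, which we may assume is positive. Consider an ABP for $f$ with $m$ internal vertices. Let $\vw$ list the polynomials $[s,v]$ and then the polynomials $[v,t]$, for all internal $v$, so that it is a triangular system of size $2m$ and degree $\Delta$.

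Apply \autoref{lem:decomposition} with $C$ the set of all internal vertices. Each $N_{a,b}$ is then an edge label or zero. Hence every $\partial_if$ is a polynomial of degree at most $2$ in the entries of $\vw$, whose coefficients are polynomials in $\vx$ of degree at most $\Delta-1$.

Restrict everything to a good subspace for $f$, and choose coordinates on it. Then apply \autoref{lem:specialize}, with $\mathcal{P}$ containing all the polynomials that appear in these expressions and in the equation $\vw=\vb+H\vw$. Reusing the notation, we are in the following situation.
\begin{itemize}
\item The field $\F$ is algebraically closed of positive characteristic, and $R=\F[x_1,\dots,x_\kappa]$.
\item The vector $\vw\in R^{2m}$ is a triangular system of degree $\Delta$. We put $\tilde\vw=\vw-\vw(\zero)$.
\item There are $g_1,\dots,g_n\in R$ with no zero at infinity in degrees $d-1,\dots,d-1$, such that
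\begin{equation}\label{eq:quadratic}
g_i=\sum_{\deg\mu\le2}c_{i,\mu}\cdot\mu(\tilde\vw),\qquad c_{i,\mu}\in R,\quad\deg c_{i,\mu}\le\Delta-1,
\end{equation}
where $\mu$ ranges over monomials in $2m$ variables.
\end{itemize}
Replacing $\vw$ by $\tilde\vw$ in \eqref{eq:quadratic} is harmless, since the two differ by a constant vector. Set $\theta=(d-\Delta)/2$, which is positive.

\begin{claim}\label{clm:growth}
There is a matrix $\Lambda\in\F^{\kappa\times2m}$ such that $\Lambda\tilde\vw$ has growth $(\theta,\dots,\theta)$.
\end{claim}

Given the claim, \autoref{cor:key} yields $\kappa\theta\le2m\Delta$. This is the required bound $m\ge\kappa(d-\Delta)/(4\Delta)$.
\end{proof}

It remains to prove the claim.

\begin{proof}[Proof of \autoref{clm:growth}]
Let $S\subseteq R$ be the $\F$-algebra generated by the entries of $\tilde\vw$. Let $S_k$ be the span of the $\mu(\tilde\vw)$ with $\deg\mu\le k$. Take $D_0$ from \autoref{lem:division} for $g_1,\dots,g_n$, and let $E_0$ be the set of monomials in $\vx$ of degree at most $D_0$. We first show that every nonzero $h\in R$ satisfies
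\begin{equation}\label{eq:step one}
h\in\sum_{e\in E_0}e\cdot S_{\lfloor(\deg h)/\theta\rfloor}.
\end{equation}
We use induction on $\deg h$. The statement is clear if $\deg h\le D_0$. Otherwise, \autoref{lem:division} and \eqref{eq:quadratic} give
\[
h=h_0+\sum_{i,\mu}(h_ic_{i,\mu})\cdot\mu(\tilde\vw),
\]
where $\deg h_0<\deg h$ and
\[
\deg(h_ic_{i,\mu})\le\deg h-(d-1)+(\Delta-1)=\deg h-2\theta.
\]
Apply the induction hypothesis to $h_0$ and to each nonzero $h_ic_{i,\mu}$. Since $\mu(\tilde\vw)\in S_2$, we obtain \eqref{eq:step one}.

In particular $R$ is a finite $S$-module, so $S$ has Krull dimension $\kappa$. Consider the graded algebra $G=\bigoplus_{k\ge0}S_k/S_{k-1}$, where $S_{-1}=0$. It is generated in degree one by the classes of the entries of $\tilde\vw$. It also has dimension $\kappa$, because $\dim_\F S_k$ is the affine Hilbert function of $S$.

Since $\F$ is infinite, graded Noether normalization \cite[Theorem 1.5.17]{BH98} gives $\kappa$ elements of degree one such that $G$ is a finite module over the algebra they generate. These are the classes of the entries of $\vW=\Lambda\tilde\vw$, for some matrix $\Lambda$. Choose finitely many homogeneous generators of this module, and lift them to a set $E_1\subseteq S$.

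For $\sigma\in S_k$, express the class of $\sigma$ in $S_k/S_{k-1}$ in terms of these generators, and subtract the lifted expression. The difference lies in $S_{k-1}$. By induction on $k$,
\[
\sigma=\sum_{e\in E_1}e\cdot a_e(\vW),\qquad\text{where }\deg a_e\le k.
\]
Combining this with \eqref{eq:step one} shows that $\vW$ has growth $(\theta,\dots,\theta)$, with $E=\{e_0e_1:e_0\in E_0,\ e_1\in E_1\}$.
\end{proof}

We can now deduce the bound for the power sum.

\mainUnlayered*

\begin{proof}
The first term in the maximum comes from \autoref{thm:unlayered general}. The second comes from \autoref{lem:cut}, with $k=1$ and $C$ the set of all internal vertices. Treating the cases $\Delta\le d/2$ and $\Delta>d/2$ separately shows that the maximum is at least $nd/(8\Delta)$. Conversely, over any field, using one path for each $x_i^d$ gives an ABP of size $n\lfloor(d-1)/\Delta\rfloor+2$.
\end{proof}

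The general theorem also applies to the elementary symmetric polynomial $e_d(x_1,\dots,x_n)$, for $2\le d\le n$. In characteristic zero or greater than $d$, the common zeros of its first derivatives form a set of dimension at most $d-2$; a proof and the original references are given in Section 5.1 of the arXiv version of \cite{CKSV22}. Thus $\kappa(e_d)\ge n-d+2$, and we obtain the following.

\begin{corollary}
Let $2\le d\le n$. In characteristic zero or greater than $d$, every unlayered ABP with affine labels that computes $e_d(x_1,\dots,x_n)$ has at least $(n-d+2)(d-1)/4$ internal vertices.
\end{corollary}

\section{An exact bound for several outputs}

With several outputs, we can apply \autoref{cor:key} to the outputs themselves, and nothing is lost.

\mainMulti*

\begin{proof}
Let the ABP have $N$ vertices other than $s$. The polynomials $[s,v]$ for $v\ne s$ form a triangular system $\vw$ of size $N$ and degree $\Delta$, and each $g_i$ is an entry of $\vw$. By \autoref{lem:specialize}, we may assume that the characteristic is positive.

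Put $W_i=g_i-g_i(\zero)$. Then $\vW=\Lambda(\vw-\vw(\zero))$ for a $0/1$ matrix $\Lambda$, and the $W_i$ have no zero at infinity in degrees $d_1,\dots,d_n$. By \autoref{lem:division}, every $h$ of degree greater than $D_0$ equals $h_0+\sum_ih_iW_i$, where $\deg h_0<\deg h$ and $\deg h_i\le\deg h-d_i$. Induction on $\deg h$ shows that $\vW$ has growth $(d_1,\dots,d_n)$, with $E$ the set of monomials of degree at most $D_0$. By \autoref{cor:key}, $\sum_id_i\le\Delta N$.

For $x_1^d,\dots,x_n^d$, the bound $nd+1$ is attained by $n$ paths of length $d$ starting at $s$.

The elementary symmetric polynomials $e_1,\dots,e_n$ are homogeneous of degrees $1,\dots,n$. At a common zero of them we have $\prod_i(z+x_i)=z^n$, so the origin is their only common zero. The lower bound is therefore $n(n+1)/2+1$. To attain it, use one vertex for each polynomial $e_j(x_1,\dots,x_i)$ with $1\le j\le i\le n$, and let $s$ represent $e_0=1$. The edges are given by the recurrence
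\[
e_j(x_1,\dots,x_i)=e_j(x_1,\dots,x_{i-1})+x_i\cdot e_{j-1}(x_1,\dots,x_{i-1}),
\]
in which the first term is omitted when $j=i$.
\end{proof}

\section{Open problems}

Three questions remain open.
\begin{itemize}
\item Does the bound of \autoref{thm:layered} hold for unlayered ABPs? For affine labels our proof loses a factor of two. It bounds the polynomials $[s,v]$ and $[v,t]$ separately, and does not use the fact that they come from the same graph.
\item Can the method of \autoref{sec:unlayered} be extended to determinantal complexity, or to limits of ABPs? This would improve the constant in \cite{KV26} and could extend that result to positive characteristic.
\item What is the ABP complexity of $\sum_ix_i^d$ when the characteristic divides $d$? All first derivatives then vanish, and our single-output bounds give nothing.
\end{itemize}

\end{document}
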